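\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{ex}{Example}[section]
\newcommand{\call}{{\cal L}}
\newcommand{\del}{\partial}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\Severa}{\v{S}evera}
\newcommand{\Klimcik}{Klim\v c\'\i k}

\title{{\bf Twisted Poisson geometry\\ from the product rule}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of \Severa{} and Weinstein
on Poisson structures twisted by a 3-form.  The Jacobi identity for the
twisted Courant bracket, the integrability condition for a bivector field,
and the rule for gauge transformations are obtained as three values of one
cyclic sum, which the product rule produces in any coordinate chart.
\end{abstract}

Poisson brackets whose Jacobi identity is corrected by a 3-form appeared in
the sigma models of Park \cite{park} and of \Klimcik{} and Strobl \cite{ks}.
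\Severa{} and Weinstein \cite{sw} placed them in the setting of Courant
\cite{courant} and Liu {\it et al.}~\cite{lwx}, and explained how to assemble
them from ordinary Poisson brackets.  The purpose of this note is to prove
their theorem with as little apparatus as possible.

Let $\phi$ be a 3-form on a manifold $M$.  We write $E_\phi$ for the bundle
$E=TM\oplus T^*M$ with the pairing $((X,\xi),(Y,\eta))=\xi(Y)+\eta(X)$, the
anchor $\rho(X,\xi)=X$, and the bracket
\begin{equation}
\label{eq-bracket}
[(X,\xi),(Y,\eta)]_\phi=
\bigl([X,Y],\ \call_X\eta-i_Yd\xi+\phi(X,Y,\cdot)\bigr).
\end{equation}
For a bivector field or 2-form $t$, put $\tilde t(u)=t(u,\cdot)$, and let
$L_t\subset E$ be the graph of $\tilde t$.  The theorem consists of the
following four statements, whose terms are recalled below.

\begin{enumerate}
\item[(A)] $E_\phi$ is a Courant algebroid if and only if $d\phi=0$.

\item[(B)] The graph of a bivector field $\pi$ is a Dirac structure in
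$E_\phi$ if and only if
\begin{equation}
\label{eq-twisted}
\half[\pi,\pi]=\wedge^3\tilde\pi(\phi).
\end{equation}
Such a $\pi$ is called {\bf $\phi$-Poisson}.  If also $d\phi=0$, then $T^*M$
is a Lie algebroid with anchor $\tilde\pi$ and bracket (\ref{eq-forms}).

\item[(C)] For each 2-form $B$, the map
$\tau_B(X,\xi)=(X,\xi+\tilde BX)$ is an isomorphism from $E_\phi$ to
$E_{\phi-dB}$.  Wherever $1+\tilde B\tilde\pi$ is invertible, it takes a
$\phi$-Poisson structure $\pi$ to the $(\phi-dB)$-Poisson structure
$\tau_B\pi$ given by $\tilde\pi(1+\tilde B\tilde\pi)^{-1}$.

\item[(D)] If $d\phi=0$, every $\phi$-Poisson structure is glued from locally
defined ordinary Poisson structures by transformations $\tau_B$ with $B$
closed.
\end{enumerate}

The idea of the proof is this.  In a chart, the bracket is a signed sum of
three directional derivatives, plus the term in $\phi$.  If we move these
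derivatives past a skew-adjoint endomorphism field $K$, the product rule
leaves behind a cyclic sum $\delta K$.  Three choices of $K$ give
$d\,i_X\phi$, $\half[\pi,\pi]$ and $dB$, and these prove (A), (B) and (C)
respectively.  Statement (D) is then an application of the Poincar\'e lemma.

We assume nothing about Courant brackets, even for $\phi=0$.  The chart
formula for the bracket is well known, as are the three identities
(\ref{eq-A}), (\ref{eq-B}) and (\ref{eq-C}) that we derive from it.  What we
offer is their common derivation.  Section \ref{sec-other} gives the sources
and compares this proof with earlier ones.

\section{Courant algebroids and the Jacobi identity}
\label{sec-courant}

A vector bundle with a nondegenerate symmetric pairing, an anchor $\rho$, and
an $\mathbb R$-bilinear bracket is a {\bf Courant algebroid} when, for all
sections $a,b,c,e$ and functions $f$,
\begin{enumerate}
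\item $[e,[a,b]]=[[e,a],b]+[a,[e,b]]$;
\item $\rho[e,a]=[\rho e,\rho a]$;
\item $[e,fa]=f[e,a]+(\rho(e)f)\,a$;
\item $\rho(e)(a,b)=([e,a],b)+(a,[e,b])$;
\item $([e,e],c)=\half\rho(c)(e,e)$.
\end{enumerate}
A {\bf Dirac structure} is a subbundle $L=L^\perp$ whose sections are closed
under the bracket.  We use this term in $E_\phi$ whether or not $\phi$ is
closed.

The identities to be proved are local, so we work in a chart.  Write $\del_v$
for the componentwise derivative along a vector field $v$, and $\del_a$ for
$\del_{\rho a}$.  Differential forms are evaluated on sections of $E$ through
$\rho$.  For $a=(X,\xi)$, $b=(Y,\eta)$ and $c=(Z,\zeta)$, we have
\begin{align*}
\zeta([X,Y])&=\zeta(\del_XY)-\zeta(\del_YX),\\
(\call_X\eta)(Z)&=(\del_X\eta)(Z)+\eta(\del_ZX),\\
-d\xi(Y,Z)&=-(\del_Y\xi)(Z)+(\del_Z\xi)(Y).
\end{align*}
Adding these, and collecting the terms by the direction of differentiation,
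gives
\begin{equation}
\label{eq-chart}
([a,b]_\phi,c)=(\del_ab,c)-(\del_ba,c)+(\del_ca,b)+\phi(a,b,c).
\end{equation}
For a skew-adjoint endomorphism field $K$ of $E$, we form a tensor with the
same pattern of signs:
\begin{equation}
\label{eq-delta}
\delta K(a,b,c)=((\del_aK)b,c)-((\del_bK)a,c)+((\del_cK)a,b).
\end{equation}
By skew-adjointness this is $((\del_aK)b,c)+c.p.$, where $c.p.$ stands for
the two other cyclic permutations.  In particular, if $(Kb,c)=B(b,c)$ for a
2-form $B$, then $\delta K=dB$.

We now prove (A).  Fix a section $e$, and let $X=\rho e$ and
$D=[e,\cdot\,]_\phi$.  By (\ref{eq-chart}),
\begin{equation}
\label{eq-K}
D=\del_X+K,\qquad (Kb,c)=(\del_ce,b)-(\del_be,c)+\phi(e,b,c).
\end{equation}
This $K$ is a skew-adjoint endomorphism field, which gives axioms 3 and 4.
Axiom 2 is part of (\ref{eq-bracket}), and axiom 5 is (\ref{eq-chart}) with
$a=b=e$.

Axiom 1 says that $D$ is a derivation of the bracket, so we differentiate
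(\ref{eq-chart}) along $X$.  The product rule and axiom 2 give
$$D(\del_ab)=\del_{Da}b+\del_a(Db)-(\del_aK)b.$$
Hence, by axiom 4,
$$X(\del_ab,c)=(\del_{Da}b,c)+(\del_a(Db),c)+(\del_ab,Dc)-((\del_aK)b,c).$$
That is, $X$ acts by applying $D$ to each of the three arguments, with the
remainder $-((\del_aK)b,c)$.  For $\phi(a,b,c)$ the corresponding remainder
is $(\call_X\phi)(a,b,c)$, again by axiom 2.  Summing over the four terms of
(\ref{eq-chart}), and using $X([a,b],c)=(D[a,b],c)+([a,b],Dc)$, we get
$$(D[a,b]-[Da,b]-[a,Db],c)=(\call_X\phi-\delta K)(a,b,c).$$
We evaluate the tensor $\delta K$ on constant sections.  The first two terms
of $(Kb,c)$ in (\ref{eq-K}) contribute
$(\del_a\del_ce,b)-(\del_a\del_be,c)+c.p.$, which is zero because partial
derivatives commute.  The third term is the 2-form $i_X\phi$, so
$\delta K=d\,i_X\phi$.  Since $\call_X\phi-d\,i_X\phi=i_Xd\phi$, we conclude
that
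\begin{equation}
\label{eq-A}
([e,[a,b]]-[[e,a],b]-[a,[e,b]],c)=d\phi(e,a,b,c).
\end{equation}
The pairing is nondegenerate and $\rho$ is onto, so (A) follows.

\section{Graphs of bivector fields}
\label{sec-graphs}

Bivector fields and 2-forms enter in the same way.  Let $t$ be either one,
regarded as a skew form on $E$ by projection to the appropriate summand, and
now define $K$ by $(Kb,c)=t(b,c)$.  Explicitly, $K(Y,\eta)$ is
$(\tilde\pi\eta,0)$ for $t=\pi$, and $(0,\tilde BY)$ for $t=B$.  In each case
$K$ and its derivatives take values in one isotropic summand of $E$.
Therefore the {\bf shear} $S=1+K$ preserves the pairing, and
$((\del_vK)b,Kc)=0$.  The product rule
$\del_v(Sb)=S\del_vb+(\del_vK)b$ then gives
\begin{equation}
\label{eq-shear}
(\del_v(Sb),Sc)=(\del_vb,c)+((\del_vK)b,c).
\end{equation}

Take $t=\pi$.  Put $\{f,g\}=\pi(df,dg)$ and
$H_f=\{\cdot,f\}=-\tilde\pi\,df$.  The two trivector fields in
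(\ref{eq-twisted}) are
\begin{align*}
\half[\pi,\pi](df,dg,dh)&=\{f,\{g,h\}\}+c.p.,\\
\wedge^3\tilde\pi(\phi)(\alpha,\beta,\gamma)
&=-\phi(\tilde\pi\alpha,\tilde\pi\beta,\tilde\pi\gamma).
\end{align*}
Thus (\ref{eq-twisted}) is the twisted Jacobi identity
\begin{equation}
\label{eq-jacobi}
\{\{f,g\},h\}+c.p.+\phi(H_f,H_g,H_h)=0.
\end{equation}
Taking coordinate functions for $f,g,h$ yields the usual chart expression
$\half[\pi,\pi](\alpha,\beta,\gamma)
=(\del_{\tilde\pi\alpha}\pi)(\beta,\gamma)+c.p.$

The graph $L_\pi=S(T^*M)$ equals its own orthogonal, since $T^*M$ does.  Its
sections are the $e_\alpha=S(0,\alpha)=(\tilde\pi\alpha,\alpha)$, with
$\alpha$ an arbitrary 1-form.  When $b$ and $c$ are sections of $T^*M$, the
first term on the right of (\ref{eq-shear}) vanishes.  So for
$e_\alpha,e_\beta,e_\gamma$ the first three terms of (\ref{eq-chart}) add up
to
$$\delta K(e_\alpha,e_\beta,e_\gamma)
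=(\del_{\tilde\pi\alpha}\pi)(\beta,\gamma)+c.p.,$$
and we have
\begin{equation}
\label{eq-B}
([e_\alpha,e_\beta]_\phi,e_\gamma)
=\bigl(\half[\pi,\pi]-\wedge^3\tilde\pi(\phi)\bigr)(\alpha,\beta,\gamma).
\end{equation}
As $L_\pi=L_\pi^\perp$, the left side vanishes for all $\alpha,\beta,\gamma$
exactly when $L_\pi$ is closed under the bracket.  This is the criterion
in (B).

Suppose that $\pi$ is $\phi$-Poisson and $d\phi=0$.  On $L_\pi$ the bracket
is skew by axiom 5, so axioms 1--3 make $L_\pi$ a Lie algebroid.  We carry
this structure to $T^*M$ by $e_\alpha\mapsto\alpha$.  The anchor becomes
$\tilde\pi$, and the second component of (\ref{eq-bracket}) becomes
\begin{equation}
\label{eq-forms}
[\alpha,\beta]=\call_{\tilde\pi\alpha}\beta-\call_{\tilde\pi\beta}\alpha
-d(\pi(\alpha,\beta))+\phi(\tilde\pi\alpha,\tilde\pi\beta,\cdot).
\end{equation}
This completes the proof of (B).

\section{Gauge transformations and gluing}
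\label{sec-gauge}

Now take $t=B$.  The shear is the {\bf gauge transformation} $\tau_B$, and it
preserves the anchor as well as the pairing.  By (\ref{eq-shear}), applying
it to $a,b,c$ adds $\delta K=dB$ to the first three terms of
(\ref{eq-chart}).  Replacing $\phi$ by $\phi-dB$ cancels this change:
\begin{equation}
\label{eq-C}
([\tau_Ba,\tau_Bb]_{\phi-dB},\tau_Bc)=([a,b]_\phi,c)
=(\tau_B[a,b]_\phi,\tau_Bc).
\end{equation}
Hence $\tau_B$ is an isomorphism from $E_\phi$ to $E_{\phi-dB}$, and it
carries Dirac structures to Dirac structures.  Note also that
$\tau_B\tau_{B'}=\tau_{B+B'}$.

The elements of $\tau_B(L_\pi)$ are the pairs
$(\tilde\pi\alpha,(1+\tilde B\tilde\pi)\alpha)$.  They form a graph over
$T^*M$ exactly when $1+\tilde B\tilde\pi$ is invertible.  It is then the
graph of $\tilde\pi(1+\tilde B\tilde\pi)^{-1}$, which is skew because
$\tau_B(L_\pi)$ is isotropic.  By (B), the resulting bivector field
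$\tau_B\pi$ is $(\phi-dB)$-Poisson if and only if $\pi$ is $\phi$-Poisson.
This proves (C).  For closed $\phi$, the restriction of $\tau_B$ to $L_\pi$
shows that $1+\tilde B\tilde\pi$ is an isomorphism between the two cotangent
Lie algebroids.

Graphs of 2-forms need no further calculation.  By (\ref{eq-bracket}), $TM$
is a Dirac structure in $E_\psi$ exactly when $\psi=0$.  Since
$L_\omega=\tau_\omega(TM)$, it is a Dirac structure in $E_\phi$ exactly when
$d\omega=-\phi$.

For (D), let $d\phi=0$ and let $\pi$ be $\phi$-Poisson.  In a coordinate ball
about a point $m$, choose a primitive $B$ of $\phi$, and subtract a form with
constant coefficients to arrange that $B(m)=0$.  Then $1+\tilde B\tilde\pi$
is invertible near $m$.  We obtain in this way an open cover $\{U_i\}$, which
we may refine to be locally finite, with primitives $B_i$ for which
$\pi_i=\tau_{B_i}\pi$ is defined on $U_i$.  By (C), each $\pi_i$ is an
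ordinary Poisson structure.  On overlaps we have
$$\pi_i=\tau_{B_i-B_j}\pi_j,\qquad d(B_i-B_j)=0,$$
and $\pi=\tau_{-B_i}\pi_i$ on $U_i$.  The theorem is proved.

A word is needed about conventions.  Our bracket, our $\tau_B$ and equation
(\ref{eq-jacobi}) agree with those of \cite{sw}.  With the Schouten bracket
normalized as above, a factor $\half$ appears in (\ref{eq-twisted}), as in
Roytenberg \cite{roy}.  The signs in $d\omega=-\phi$ and
$\pi_i=\tau_{B_i}\pi$ are forced by (\ref{eq-bracket}); they are opposite to
those printed in the preprint version of \cite{sw} that we have used.

\section{An example}

The derivation of (\ref{eq-chart}) is valid with any torsion-free connection
$\nabla$ in place of $\del$.  For sections of an isotropic subbundle it gives
\begin{equation}
\label{eq-nabla}
([a,b]_\phi,c)=(\nabla_ab,c)+c.p.+\phi(a,b,c).
\end{equation}
Each term on the right is linear over functions, so it may be evaluated on a
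frame.  This gives a quick check of the Dirac structure on a Lie group which
is attributed in \cite{sw} to \Klimcik{} and \Severa.

\begin{ex}
{\em
Let $G$ have a bi-invariant metric, possibly indefinite, and let
$\chi(u,v,w)=\half[u,v]\cdot w$.  Identify $T^*G$ with $TG$ by the metric,
and trivialize $TG$ by left translations.  An element $x$ of the Lie algebra
gives the left-invariant field $x$ and the right-invariant field
$x'={\rm Ad}_{g^{-1}}x$.  The sections $e_x=(x-x',\half(x+x'))$ span a
subbundle $L$ of rank $\dim G$.  Since
$(e_y,e_z)=y\cdot z-y'\cdot z'=0$, we have $L=L^\perp$.

The Levi-Civita connection satisfies $\nabla_vy=\half[v,y]$ and
$\nabla_vy'=-\half[v,y']$, with brackets taken in the Lie algebra.  So
$(\nabla_ve_y,e_z)=\chi(v,y,z)+\chi(v,y',z')$.  Put $v=x-x'$ and use
$\chi(x,y,z)=\chi(x',y',z')$.  The cyclic sum in (\ref{eq-nabla}) becomes
$$\bigl(\chi(x,y',z')-\chi(x',y,z)\bigr)+c.p.=\chi(x-x',y-y',z-z').$$
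Thus $L$ is a Dirac structure in $E_{-\chi}$.
}
\end{ex}

\section{Relation to other proofs}
\label{sec-other}

Formula (\ref{eq-chart}) is the ``generalized Lie derivative'' of the physics
literature; see Siegel \cite{siegel} and Hull and Zwiebach \cite{hz}.  For
$\phi=0$ it says that $\del$ has no torsion in the sense of Gualtieri
\cite{branes}.  The appearance of $dB$ and $[\pi,\pi]$ as ``fluxes'' of
sheared frames is also familiar in physics, as is the invariance of such
fluxes under generalized diffeomorphisms; see Gra\~na {\it et al.}~\cite{gmpw}
and Geissb\"uhler {\it et al.}~\cite{gmnp}.  We take from the first letter of
\Severa{} \cite{letters} the reading of axiom 1 as the invariance of the
bracket under $[e,\cdot\,]$, and the link between the closedness of $\phi$
and the equation $\call_X\phi=d\,i_X\phi$.

We know three earlier routes to the whole theorem.

The direct route uses a different argument for each part.  For (A), one
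treats $\phi=0$ first, by calculation or by a symmetry argument with flows,
and reduces to this case by local primitives \cite{letters,sw}.  For (C), one
calculates with the Cartan identities.  For (B), one shows that $([a,b],c)$
is a tensor on $L_\pi$ and evaluates it on the sections $e_{df}$; Meinrenken
\cite{mein} gives a concise account for $\phi=0$.  In our proof these three
arguments are replaced by one device.  The untwisted case, the flows and the
tensoriality step are not needed, and local primitives occur only in (D).

The second route, described by Kosmann-Schwarzbach \cite{yks} and Gualtieri
\cite{gcg}, represents sections of $E$ as operators on differential forms and
derives the bracket from the twisted de Rham differential.  Once that
representation is set up, (A) and (C) are quick, but (B) still requires an
argument of its own.

The third route, due to Roytenberg \cite{roy}, is the closest to ours in
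outline.  It treats all three parts uniformly, with the shears by $B$ and
$\pi$ acting as canonical transformations of a graded symplectic manifold.
One must first construct that manifold and its cubic hamiltonian, and
identify the derived bracket with (\ref{eq-bracket}).  Here the same
uniformity costs only the three-line verification of (\ref{eq-chart}).

The simplification we claim therefore concerns the theorem as a whole.  An
individual part may have an equally short proof by other means, as
(\ref{eq-C}) does by the Cartan identities.  We know of no other proof which
obtains all the parts from one elementary calculation.

\end{document}
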